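\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\law}{law}

\title[Matrix concentration from a scalar log-Sobolev inequality]{Matrix Concentration from a Scalar Log-Sobolev Inequality, up to a Triple Logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Hermitian matrix-valued functions on the $N$ states of a reversible Markov chain, assuming only a scalar logarithmic Sobolev inequality. We prove subgaussian bounds on the trace moment generating function and the largest eigenvalue. In every matrix dimension, the variance proxy is within a factor $O(\log\log\log N)$ of the best possible; the previous factor was of order at least $\log\log N$. The same argument gives Poincar\'e inequalities with a triply logarithmic loss in every superreflexive Banach space. The proof repeatedly halves the mutual information between a top eigenvector and the state, by running a Metropolis chain on replicas. We do not determine whether the loss can be removed entirely.
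\end{abstract}

\maketitle

\section{Introduction}
Functional inequalities are a standard route to concentration of measure \cite{BLM}. For real-valued Lipschitz functions, a Poincar\'e inequality gives exponential tails and a logarithmic Sobolev inequality gives Gaussian tails.

Two lines of research carry this theory over to matrix-valued functions. The first keeps the scalar hypothesis: a Poincar\'e inequality implies exponential matrix concentration \cite{ABY,GKS,HT1}. The second obtains Gaussian tails from a stronger hypothesis, such as the Bakry--\'Emery criterion \cite{HT2} or a \emph{complete} entropy inequality, which is assumed for matrix-valued functions of every size \cite{GJL,GJLL,Ercan}.

Huang and Tropp \cite[Section 1]{HT1} left open the role of log-Sobolev inequalities in this theory. The most direct form of the question is this: \emph{does the scalar log-Sobolev inequality alone imply subgaussian matrix concentration?} The usual argument does not extend, because the matrix-valued versions of Gross's inequality and of hypercontractivity fail for every ergodic symmetric semigroup \cite{GJLL}.

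We answer the question for chains on $N$ states, up to a factor $O(\log\log\log N)$ in the variance proxy. This falls short of an absolute constant. It does reduce the previous loss exponentially, and it shows that a counterexample with loss $R$ needs at least $\exp\exp\exp(cR)$ states when $R$ is large. For a spin system on $n$ sites the loss drops from $\log n$ to $\log\log n$, even for matrices of size exponential in $n$ (Section \ref{sec:app}). The main step, Proposition \ref{prop:descent}, concerns only classical random variables. It therefore also applies to Banach spaces.

\subsection{Related work}
The closest results come from complete entropy inequalities. Gao, Junge, LaRacuente and Li \cite{GJLL} showed that the complete modified log-Sobolev constant of a finite chain is at least a multiple of the scalar log-Sobolev constant divided by $4+\log\log(1/\mu_*)$. Here $\mu_*\le 1/N$ is the smallest stationary probability. Complete inequalities imply subgaussian matrix concentration \cite{GJL,GJLL}, and Ercan \cite[Theorem 11.1]{Ercan} gives a moment generating function bound for finite chains. Combining these yields Theorem \ref{thm:mgf} with a loss of order $\log\log(1/\mu_*)$. To our knowledge this was the best dimension-free bound in the literature. For Banach spaces, the same loss follows by combining Markov type \cite{Ball,NPSS} with the mixing time bound of Diaconis and Saloff-Coste \cite{DSC}.

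Several ingredients of our proof have precedents. Lemma \ref{lem:displacement} is an entropic form of the forward--backward martingale estimate of Lyons and Zheng \cite{LZ}; see also \cite{NPSS}. We prove it by the Otto--Villani argument \cite{OV} with logarithmic means, as in noncommutative transport \cite{CM,RD,Ercan}. Perturbing a measure to obtain a defective log-Sobolev inequality, as in Lemma \ref{lem:relax}, is a classical device \cite{AS}. Conditioning on replicas is familiar from correlation rounding \cite{RT}. What we add is the induction of Section \ref{sec:descent}, which spends the contraction of the chain once and then reuses it at every scale of information.

\section{Main Results}\label{sec:results}
We work under the following assumptions.

\begin{assumption}\label{ass:chain}
$\Omega$ is a set of $N\ge2$ points. A continuous-time Markov chain on $\Omega$ has rates $Q(x,y)$ and is reversible for a probability measure $\mu>0$. For some $\alpha>0$ and every $f:\Omega\to\mathbb R$,
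\[
\alpha\,\Ent_\mu(f^2)\le \cE(f,f):=\frac12\sum_{x,y}\mu(x)Q(x,y)\big(f(x)-f(y)\big)^2 .
\]
\end{assumption}

\begin{assumption}\label{ass:matrix}
$F$ maps $\Omega$ to Hermitian $d\times d$ matrices. For some $\sigma>0$ and every $x$,
\[
\Gamma(F)(x):=\frac12\sum_y Q(x,y)\big(F(y)-F(x)\big)^2\preceq\sigma^2 I .
\]
\end{assumption}

\begin{assumption}\label{ass:banach}
$\mathfrak B\neq\{0\}$ is a real Banach space of Markov type $p\in(1,2]$ with constant $M$. That is, for every finite stationary reversible discrete-time chain $(Z_k)$, every $\mathfrak B$-valued map $G$ and every $k$,
\[
\E\|G(Z_k)-G(Z_0)\|^p\le M^p k\,\E\|G(Z_1)-G(Z_0)\|^p .
\]
\end{assumption}

The loss in the matrix bounds is measured by the increasing function
\[
\Lambda(t)=3+\sqrt{\log\big(4+2\log_2^+t\big)} .
\]
It satisfies $\Lambda(t)^2=O(\log\log t)$ as $t\to\infty$, and $\Lambda(t)\le6$ for $t\le2^{4000}$. Our first theorem bounds the moment generating function and then the tail.

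\begin{theorem}[Subgaussian Matrix Concentration]\label{thm:mgf}
Under Assumptions \ref{ass:chain} and \ref{ass:matrix}, put $\Lambda=\Lambda(\log N)$. For every $\theta\in\mathbb R$,
\[
\E_\mu\tr e^{\theta(F-\E_\mu F)}\le d\exp\Big(\frac{4\Lambda^2\sigma^2\theta^2}{\alpha}\Big),
\]
and for every $t>0$,
\[
\Pr\nolimits_\mu\big(\lambda_{\max}(F-\E_\mu F)\ge t\big)\le d\exp\Big(-\frac{\alpha t^2}{16\Lambda^2\sigma^2}\Big).
\]
\end{theorem}

For the operator norm, the loss affects only the mean. It can also be bounded without reference to $N$. Let $H(\mu)\le\log N$ be the Shannon entropy of $\mu$.

\begin{theorem}[Operator Norm]\label{thm:norm}
Under Assumptions \ref{ass:chain} and \ref{ass:matrix},
\[
\E_\mu\|F-\E_\mu F\|\le 2\,\Lambda\Big(\frac{\min\{H(\mu),6d\}}{\log 2d}\Big)\sqrt{\frac{\sigma^2\log 2d}{\alpha}} .
\]
For every $t>0$, the probability that $\|F-\E_\mu F\|$ exceeds its mean by $t$ is at most $\exp(-\alpha t^2/2\sigma^2)$.
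\end{theorem}

\begin{remark}
Apart from $\Lambda$, both theorems have the right order. Take the uniform measure on $\{\pm1\}^{d\times k}$ and resample each coordinate at rate one, so that $\alpha=1/2$. Let $F$ be diagonal with entries $k^{-1/2}\sum_jx_{ij}$. Then $\sigma=1$, and the entries converge to independent standard Gaussians as $k\to\infty$.
\end{remark}

\begin{theorem}[Banach-valued Poincar\'e Inequality]\label{thm:banach}
Under Assumptions \ref{ass:chain} and \ref{ass:banach}, every $F:\Omega\to\mathfrak B$ satisfies
\[
\E_\mu\|F-\E_\mu F\|^p\le \frac{C_pM^p\log\log(e^e+H(\mu))}{\alpha}\sum_{x,y}\mu(x)Q(x,y)\|F(x)-F(y)\|^p,
\]
where $C_p$ depends only on $p$.
\end{theorem}

Every superreflexive space has an equivalent $p$-uniformly smooth norm for some $p>1$ \cite{Pisier}, and every $p$-uniformly smooth space has Markov type $p$ \cite{NPSS}. Theorem \ref{thm:banach} thus covers all superreflexive spaces.

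\subsection{Roadmap}
Section \ref{sec:start} reduces the matrix bounds to estimating $\E\tr\rho_WF(X)$ for centered $F$. Here $X$ is a state and $W$ is a random variable that indexes density matrices. For example, $\rho_W$ may be the projection onto a top eigenvector of $F(X)$. Let $K$ be the relative entropy of this ensemble, which is $\log d$ in the example.

If $I(W;X)\le K$, scalar concentration gives the desired bound. In general $I(W;X)$ can be as large as $\log N$. Running the chain halves it in time $O(1/\alpha)$, but about $J=\log_2(\log N/K)$ halvings are needed. Performing them directly costs a factor $J$ in the variance.

Section \ref{sec:descent} performs the halvings on $s$ replicas instead. The average of $F$ over the replicas has carr\'e du champ at most $\sigma^2/s$, so each halving is cheap. For this to work, the replicas must share much less information with each other than with $W$. We arrange this by running the original chain once, for time $O(\alpha^{-1}\log s)$. Section \ref{sec:final} takes $s$ of order $J^2$, so that this initial run accounts for the entire loss.

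\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
Logarithms are natural unless a base is shown. We write $D$, $H$ and $I(\cdot\,;\cdot\mid\cdot)$ for relative entropy, entropy and conditional mutual information. All auxiliary random variables other than times take finitely many values. For a $d\times d$ density matrix $\rho$, put
\[
\Delta(\rho)=\tr\rho\log(d\rho)\in[0,\log d].
\]
The function $\Delta$ is convex.

For a random element $Z$ of $\Omega^m$ and a random variable $U$, put
\[
\cD(Z\mid U)=\E\,D\big(\law(Z\mid U)\,\big\|\,\mu^{\otimes m}\big).
\]
The chain rule gives
\begin{align}
\cD(Z\mid W,U)&=\cD(Z\mid U)+I(W;Z\mid U),\label{eq:chain1}\\
\cD(Z\mid U)&=\sum_i\cD(Z_i\mid U,Z_1,\dots,Z_{i-1})\ \ge\ \sum_i\cD(Z_i\mid U).\label{eq:chain2}
\end{align}

\subsection{Markov chains}
Dividing $Q$ by $\alpha$ divides $\sigma^2$ by $\alpha$. We therefore assume $\alpha=1$ in all proofs. We also assume $\E_\mu F=0$.

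Let $P_t$ be the semigroup and $\cE(f,g)$ the bilinear Dirichlet form. We use the following standard facts \cite{DSC}. The chain is irreducible, with spectral gap at least $2$. Every reversible chain satisfies $\cE(h,\log h)\ge4\cE(\sqrt h,\sqrt h)$. Hence, if $h_t$ is the density of $\nu P_t$ and $\kappa_t=D(\nu P_t\|\mu)$, then for $t>0$
\begin{equation}\label{eq:decay}
-\kappa_t'\ \ge\ 4\cE\big(\sqrt{h_t},\sqrt{h_t}\big)\ \ge\ 4\kappa_t .
\end{equation}
The map $h\mapsto\cE(\sqrt h,\sqrt h)$ is convex.

\subsection{Behavior on the product space}
The product chain on $\Omega^s$ runs an independent copy of the chain in each coordinate. We denote its rates by $Q^{(s)}$ and its Dirichlet form by $\cE^{(s)}$. It satisfies Assumption \ref{ass:chain} with the same constant \cite{DSC}, so \eqref{eq:decay} holds for it too.

For a positive probability measure $\pi=h\mu^{\otimes s}$, the \emph{Metropolis chain} has rates
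\[
R(y,y')=Q^{(s)}(y,y')\min\{1,h(y')/h(y)\}.
\]
It is irreducible and reversible for $\pi$. We write $\cE_R$ for its Dirichlet form and $\Gamma_R$ for its carr\'e du champ. Because $R\le Q^{(s)}$, the average $\Psi(y)=\frac1s\sum_iF(y_i)$ satisfies
\begin{equation}\label{eq:gammapsi}
\Gamma_R(\Psi)(y)\preceq\frac1{s^2}\sum_i\Gamma(F)(y_i)\preceq\frac{\sigma^2}{s}I
\end{equation}
for every $\pi$.

\section{Starting point}\label{sec:start}
Put $Z(\theta)=d^{-1}\E_\mu\tr e^{\theta F}$. Let $X$ have law $\nu(x)\propto\mu(x)\tr e^{\theta F(x)}$, and let $\rho_x=e^{\theta F(x)}/\tr e^{\theta F(x)}$. Direct substitution gives
\begin{equation}\label{eq:gibbs}
\log Z(\theta)=\theta\,\E\tr\rho_XF(X)-\big[D(\nu\|\mu)+\E\Delta(\rho_X)\big].
\end{equation}
So we must bound the first expectation in terms of the bracket. The next lemma controls how much such an expectation can change along a reversible chain. It is the only place where noncommutativity requires an argument.

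\begin{lemma}\label{lem:displacement}
Consider a finite chain with rates $R$, reversible for $\pi>0$. Let $G$ be a Hermitian matrix function with $\Gamma_R(G)\preceq\gamma I$. Let $Z_0$ be a random state, jointly distributed with a random density matrix $\rho$. Run the chain from $Z_0$ with independent randomness. Then
\[
\big|\E\tr\rho\,G(Z_t)-\E\tr\rho\,G(Z_0)\big|\le\sqrt{\gamma t\,\big[D(\law Z_0\|\pi)+\E\Delta(\rho)\big]} .
\]
\end{lemma}

\begin{proof}
Put $r_t(z)=\E[\rho\,\mathbf 1_{Z_t=z}]/\pi(z)$. By reversibility, $r_t$ is obtained by applying the semigroup to $r_0$. By continuity we may assume that $r_0$ is everywhere positive definite. Define
\[
\kappa_t=\sum_z\pi(z)\tr r_t(z)\log(d\,r_t(z))=D(\law Z_t\|\pi)+\E\Delta\big(\E[\rho\mid Z_t]\big).
\]
Then $\kappa_t\ge0$. By convexity of $\Delta$, $\kappa_0$ is at most the bracket in the statement.

Let $m_t=\E\tr\rho\,G(Z_t)$. Abbreviate $r=r_t(z)$, $\tilde r=r_t(z')$ and $B=G(z)-G(z')$. Differentiating and using reversibility,
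\begin{align*}
-m_t'&=\frac12\sum_{z,z'}\pi(z)R(z,z')\tr B(r-\tilde r),\\
-\kappa_t'&=\frac12\sum_{z,z'}\pi(z)R(z,z')\tr(r-\tilde r)(\log r-\log\tilde r).
\end{align*}
The appendix proves the inequality
\begin{equation}\label{eq:logmean}
\big(\tr B(r-\tilde r)\big)^2\le\tfrac12\tr B^2(r+\tilde r)\cdot\tr(r-\tilde r)(\log r-\log\tilde r).
\end{equation}
By reversibility again,
\[
\frac12\sum_{z,z'}\pi(z)R(z,z')\,\tfrac12\tr B^2(r+\tilde r)=\sum_z\pi(z)\tr\Gamma_R(G)(z)\,r_t(z)\le\gamma .
\]
Cauchy--Schwarz now gives
\begin{equation}\label{eq:speed}
|m_t'|\le\sqrt{-\gamma\kappa_t'} .
\end{equation}
Integrate in time and apply Cauchy--Schwarz once more.
\end{proof}

For scalar functions we can integrate up to infinite time.

\begin{lemma}\label{lem:scalar}
If $f:\Omega\to\mathbb R$ satisfies $\Gamma(f)\le\sigma^2$, then every probability measure $\nu$ satisfies $|\E_\nu f-\E_\mu f|\le\sigma\sqrt{D(\nu\|\mu)}$.
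\end{lemma}

\begin{proof}
Use \eqref{eq:speed} with $d=1$. While $\kappa_t>0$, inequality \eqref{eq:decay} gives $\sqrt{-\kappa_t'}\le-\kappa_t'/(2\sqrt{\kappa_t})=-(\sqrt{\kappa_t})'$. Integrate over $(0,\infty)$.
\end{proof}

\section{Reducing the mutual information}\label{sec:descent}
Fix an integer $s\ge1$ and put
\[
T=\tfrac12\log(2s),\qquad \delta=e^{-4T}=\frac1{4s^2},\qquad A=s\int_0^{1/s}P_\tau\,d\tau .
\]
The kernel $A$ preserves $\mu$, so it does not increase relative entropy to $\mu$.

\subsection{Relaxing a tuple}
\begin{definition}\label{def:relax}
Let $(W,U,Y^0)$ be jointly distributed, with $Y^0\in\Omega^s$. The \emph{relaxation of $Y^0$ given $U$} has two steps, each using fresh randomness.
\begin{enumerate}
\item Draw $\tau$ uniformly from $[0,1/s]$ and run the product chain from $Y^0$ for time $\tau$. Call the result $Y^1$. Let $\pi_u=\law(Y^1\mid U=u)$, which is positive.
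\item On the event $U=u$, run the Metropolis chain for $\pi_u$ from $Y^1$ for time $1$. Call the result $Y^2$.
\end{enumerate}
\end{definition}

The second step preserves the law of the tuple given $U$. It erases information about $W$, down to a floor set by $\cD(Y^0\mid U)$.

\begin{lemma}\label{lem:relax}
We have $\law(Y^2\mid U)=\law(Y^1\mid U)$ and
\[
\cD(Y^2\mid W,U)\le\frac s2\,\cD(Y^0\mid U)+e^{-2}\,\cD(Y^0\mid W,U).
\]
\end{lemma}

\begin{proof}
The first assertion is stationarity. For the second, we may condition on $U$ and assume it is constant. Write $\pi=h\mu^{\otimes s}$ and $b=\cE^{(s)}(\sqrt h,\sqrt h)$. By convexity, and by integrating the first inequality in \eqref{eq:decay} over $[0,1/s]$,
\begin{equation}\label{eq:fisher}
b\le\frac s4\,D(\law Y^0\|\mu^{\otimes s}).
\end{equation}

Let $Z_t$ be the Metropolis chain started at $Y^1$. Let $g=g_{W,t}$ be the density of $\law(Z_t\mid W)$ with respect to $\pi$. Since $Z_t$ has law $\pi$, we have $\E\,g_{W,t}(y)=1$ for every $y$. Put
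\[
\Phi_t=\cD(Z_t\mid W)=D(\pi\|\mu^{\otimes s})+\E\,\Ent_\pi(g).
\]
For $t>0$,
\begin{equation}\label{eq:phi}
-\Phi_t'=\E\,\cE_R(g,\log g)\ge4\,\E\,\cE_R(\sqrt g,\sqrt g).
\end{equation}

Consider a pair $y,y'$, ordered so that $h(y)\le h(y')$. Then
\[
\sqrt{hg}(y')-\sqrt{hg}(y)=\sqrt{g(y')}\big(\sqrt h(y')-\sqrt h(y)\big)+\sqrt{h(y)}\big(\sqrt g(y')-\sqrt g(y)\big).
\]
Square this identity, use $(a_1+a_2)^2\le2a_1^2+2a_2^2$, and average over $W$. The factor $g(y')$ averages to one. The factor $h(y)=\min\{h(y),h(y')\}$ is exactly the Metropolis weight. Summing over pairs and applying the log-Sobolev inequality of the product chain, we get
\[
\Phi_t=\E\,\Ent_{\mu^{\otimes s}}(hg)\le\E\,\cE^{(s)}\big(\sqrt{hg},\sqrt{hg}\big)\le2b+2\,\E\,\cE_R(\sqrt g,\sqrt g).
\]
Together with \eqref{eq:phi}, this gives $\Phi_t'\le-2(\Phi_t-2b)$. Hence $\Phi_1\le2b+e^{-2}\Phi_0$. Data processing gives $\Phi_0\le\cD(Y^0\mid W)$, and \eqref{eq:fisher} completes the proof.
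\end{proof}

\subsection{The descent}
Let $(W,X)$ be jointly distributed, with $X\in\Omega$ of law $\nu$. For each value $w$ of $W$, let $f_w:\Omega\to\mathbb R$ be a function, and put $\bar f_w(y)=\frac1s\sum_if_w(y_i)$ for $y\in\Omega^s$. Suppose that $\eta_0,\eta\ge0$ satisfy the following conditions.
\begin{enumerate}
\item[(L1)] If $X_T$ is obtained by running the chain from $X$ for time $T$, then $\E f_W(X_T)\ge\E f_W(X)-\eta_0$.
\item[(L2)] Let $(U,Y^0)$ be jointly distributed with $W$, and suppose that every coordinate of $Y^0$ has law $\nu P_TA^j$ for some $j\ge0$. Then the relaxation of $Y^0$ given $U$ satisfies $\E\bar f_W(Y^2)\ge\E\bar f_W(Y^0)-\eta$.
\end{enumerate}

\begin{proposition}\label{prop:descent}
Assume (L1) and (L2). Let $K>0$ and an integer $J\ge0$ satisfy $D(\nu\|\mu)\le K$ and $H(W)\le2^JK$. Then there is a random state $Y$, jointly distributed with $W$, such that
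\[
\law Y=\nu P_TA^J,\qquad I(W;Y)\le K,\qquad \E f_W(Y)\ge\E f_W(X)-\eta_0-J\eta .
\]
\end{proposition}

\begin{proof}
Write $\nu_W=\law(X\mid W)$. For any random variable $U$ jointly distributed with $W$, put
\[
\nu_U=\E[\nu_W\mid U],\qquad c(U)=D(\nu\|\mu)+I(W;U).
\]
Data processing gives
\begin{equation}\label{eq:cost}
\E\,D(\nu_U\|\mu)=D(\nu\|\mu)+\E\,D(\nu_U\|\nu)\le c(U).
\end{equation}
Let $M_j=2^{J-j+1}sK$. We prove the following statement for $j=0,\dots,J$.

\smallskip\noindent
$(S_j)$ \emph{For every $U$ with $c(U)\le M_j$, there is a conditional law for a state $Y$ given $(W,U)$ such that}
\begin{enumerate}
\item[(a)] $\law(Y\mid U)=\nu_UP_TA^j$;
\item[(b)] $I(W;Y\mid U)\le M_j/(2s)$;
\item[(c)] $\E f_W(Y)\ge\E f_W(X)-\eta_0-j\eta$.
\end{enumerate}
The proposition follows from $(S_J)$ with $U$ constant, since $M_J=2sK$.

\smallskip\noindent\emph{Base case.}
Given $(W,U)$, draw $Y$ from $\nu_WP_T$. Then (a) is immediate and (c) is (L1). For (b), note that $I(W;Y\mid U)\le H(W)\le M_0/(2s)$.

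\smallskip\noindent\emph{Constructing the replicas.}
Assume $(S_j)$, and let $c(U)\le M_{j+1}=M_j/2$. Construct $Y_1^0,\dots,Y_s^0$ in turn, obtaining $Y_i^0$ from $(S_j)$ applied to
\[
U_i=(U,Y_1^0,\dots,Y_{i-1}^0).
\]
This is allowed, because (b) and the chain rule give
\[
c(U_i)=c(U)+\sum_{k<i}I(W;Y_k^0\mid U_k)\le\frac{M_j}2+\frac{(i-1)M_j}{2s}\le M_j .
\]
The same calculation shows that $I(W;Y^0\mid U)\le M_j/2$.

By (a), \eqref{eq:decay} and \eqref{eq:cost}, we have $\cD(Y_i^0\mid U_i)\le\delta\,c(U_i)\le\delta M_j$. Hence \eqref{eq:chain2} and \eqref{eq:chain1} yield
\[
\cD(Y^0\mid U)\le s\delta M_j,\qquad \cD(Y^0\mid W,U)\le\big(\tfrac12+s\delta\big)M_j .
\]
Finally, $\E[\nu_{U_i}\mid U]=\nu_U$. Averaging (a) therefore gives
\begin{equation}\label{eq:marginal}
\law(Y_i^0\mid U)=\nu_UP_TA^j\qquad\text{for every }i.
\end{equation}

\smallskip\noindent\emph{Halving.}
Relax $Y^0$ given $U$. Let $Y$ be a coordinate of $Y^2$, chosen independently and uniformly at random.

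The first step of the relaxation applies $A$ to each marginal in \eqref{eq:marginal}. The second step preserves the law given $U$. This proves (a) for $j+1$.

Each replica satisfies (c) for $j$, and each has law $\nu P_TA^j$. Thus (L2) proves (c) for $j+1$.

For (b), Lemma \ref{lem:relax} and $\delta=1/(4s^2)$ give
\[
\cD(Y^2\mid W,U)\le\Big(\frac18+e^{-2}\Big(\frac12+\frac1{4s}\Big)\Big)M_j\le\frac{M_j}4 .
\]
By \eqref{eq:chain1}, convexity and \eqref{eq:chain2},
\[
I(W;Y\mid U)\le\cD(Y\mid W,U)\le\frac1s\,\cD(Y^2\mid W,U)\le\frac{M_{j+1}}{2s}. \qedhere
\]
\end{proof}

\begin{remark}
Property (a) is what makes the time $T$ reusable. The Metropolis step may correlate $Y$ with $W$ in a complicated way, but it leaves the law given $U$ unchanged. The contraction factor $\delta$ is therefore still available in the next round.
\end{remark}

\section{Final bounds}\label{sec:final}
\subsection{A transportation inequality}
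\begin{proposition}\label{prop:transport}
Let $(W,X)$ be jointly distributed, with $X$ of law $\nu$, and let $\rho_w$ be density matrices. If $K>0$ and $D(\nu\|\mu)+\E\Delta(\rho_W)\le K$, then
\[
\E\tr\rho_WF(X)\le\Lambda\big(H(W)/K\big)\,\sigma\sqrt K .
\]
\end{proposition}

\begin{proof}
Take $f_w=\tr\rho_wF$, $J=\lceil\log_2^+(H(W)/K)\rceil$ and $s=2(J+1)^2$. Lemma \ref{lem:displacement} gives (L1) with $\eta_0=\sigma\sqrt{TK}$.

We next check (L2). Since $D(\nu P_TA^j\|\mu)\le D(\nu\|\mu)$, Lemma \ref{lem:displacement} shows that the first step of the relaxation costs each coordinate at most $\sigma\sqrt{K/s}$. Conditional on $U=u$, the second step starts from its stationary law. By \eqref{eq:gammapsi} and Lemma \ref{lem:displacement}, its conditional cost is at most
\[
\sqrt{\frac{\sigma^2}s\,\E[\Delta(\rho_W)\mid U=u]} .
\]
By Jensen's inequality this averages to at most $\sigma\sqrt{K/s}$. So (L2) holds with $\eta=2\sigma\sqrt{K/s}$.

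Let $Y$ be given by Proposition \ref{prop:descent}. Then
\[
\cD(Y\mid W)=D(\law Y\|\mu)+I(W;Y)\le2K.
\]
Each $f_w$ has $\mu$-mean zero. It also satisfies $\Gamma(f_w)\le\sigma^2$, because $(\tr\rho B)^2\le\tr\rho B^2$ for Hermitian $B$. Apply Lemma \ref{lem:scalar} conditionally on $W$ to get $\E f_W(Y)\le\sigma\sqrt{2K}$. Altogether,
\[
\E f_W(X)\le\sigma\sqrt K\Big(\sqrt T+\frac{2J}{\sqrt s}+\sqrt2\Big)\le\sigma\sqrt K\big(\sqrt T+3\big).
\]
Finally, $T=\log(2J+2)\le\log\big(4+2\log_2^+(H(W)/K)\big)$.
\end{proof}

\subsection{Matrices}
\begin{proof}[Proof of Theorem \ref{thm:mgf}]
Put $\beta=\Lambda(\log N)\sigma$. Replacing $F$ by $-F$ if necessary, we may assume $\theta>0$. Let $K_*$ be the bracket in \eqref{eq:gibbs}. Apply Proposition \ref{prop:transport} with $W=X$ and $K=\max\{K_*,1\}$, noting that $H(W)/K\le\log N$. This gives
\[
\log Z(\theta)\le\theta\beta\sqrt K-K_*\le\max\{\theta\beta,\ \theta^2\beta^2/4\}.
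\]
Hence $Z(\theta)\le e^{\theta^2\beta^2}$ whenever $|\theta|\ge1/\beta$.

For $0<\theta<1/\beta$, use the inequality
\[
e^{cu}\le1+cu+c^2(e^u+e^{-u}-2)\qquad(0\le c\le1,\ u\in\mathbb R).
\]
Apply it with $c=\theta\beta$ to the eigenvalues of $F/\beta$. Since $\E_\mu F=0$,
\[
Z(\theta)\le1+\theta^2\beta^2\big(Z(1/\beta)+Z(-1/\beta)-2\big)\le1+(2e-2)\theta^2\beta^2\le e^{4\theta^2\beta^2}.
\]
The tail bound follows from Markov's inequality with $\theta=t/(8\beta^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norm}]
The function $\tilde F=\operatorname{diag}(F,-F)$ satisfies Assumption \ref{ass:matrix} in dimension $2d$, and $\lambda_{\max}(\tilde F)=\|F\|$. We apply Proposition \ref{prop:transport} to $\tilde F$ twice, with $X\sim\mu$ and $K=\log2d$.

First let $W=X$, and let $\rho_X$ be the projection onto a top eigenvector of $\tilde F(X)$. This gives $\E\|F\|\le\Lambda(H(\mu)/K)\sigma\sqrt K$.

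Next fix a $\frac14$-net of the unit sphere of $\mathbb C^d$ with at most $9^{2d}$ points. For each $x$, there are a sign $\epsilon$ and a vector $u$ in the net such that $\epsilon\langle u,F(x)u\rangle\ge\frac12\|F(x)\|$. Let $W$ be such a pair for $X$, and let $\rho_W$ be the projection onto $u$ in the block selected by $\epsilon$. Then $H(W)\le6d$, so $\E\|F\|\le2\Lambda(6d/K)\sigma\sqrt K$.

The tail bound is the Herbst argument, which we give in the appendix.
\end{proof}

\subsection{Banach spaces}
\begin{proof}[Proof of Theorem \ref{thm:banach}]
Let $p'=p/(p-1)$, write $\|F\|_p^p=\E_\mu\|F\|^p$, and put
\[
\beta=M\Big(\sum_{x,y}\mu(x)Q(x,y)\|F(x)-F(y)\|^p\Big)^{1/p}.
\]
By time discretization, every finite stationary reversible chain with rates $R$ and law $\pi$ satisfies
\begin{equation}\label{eq:markovtype}
\E\|G(Z_t)-G(Z_0)\|^p\le M^pt\sum_{z,z'}\pi(z)R(z,z')\|G(z)-G(z')\|^p .
\end{equation}

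Take $W=X\sim\mu$. Choose functionals $\xi_x$ of norm at most one with $\xi_x(F(x))=\|F(x)\|$, and let $f_x=\xi_x\circ F$. Put
\[
K=2^{-4p'-1},\qquad J=\lceil\log_2^+(H(\mu)/K)\rceil,\qquad s=\lceil(J+1)^{p'}\rceil .
\]
By \eqref{eq:markovtype}, (L1) holds with $\eta_0=\beta T^{1/p}$.

In (L2), every coordinate has law $\mu$, so the first step costs at most $\beta s^{-1/p}$. For the second step, apply \eqref{eq:markovtype} to $\Psi$ conditionally on $U$, bound $R$ by $Q^{(s)}$, and average over $U$. The result is $\E\|\Psi(Y^2)-\Psi(Y^1)\|^p\le\beta^ps^{1-p}$. Since $p\le p'$, condition (L2) holds with $\eta=2\beta s^{-1/p'}\le2\beta/(J+1)$.

Let $Y\sim\mu$ be given by Proposition \ref{prop:descent}. Let $\chi(y)\in[0,2]$ be the $\ell_1$ distance between $\law(W\mid Y=y)$ and $\law W$. Pinsker's inequality gives $\E\chi(Y)\le\sqrt{2K}$, and hence $\|\chi\|_{p'}\le\frac12$. Since $F$ is centered,
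\[
\E f_W(Y)\le\E\big[\|F(Y)\|\,\chi(Y)\big]\le\tfrac12\|F\|_p .
\]
Therefore
\begin{equation}\label{eq:first}
\E_\mu\|F\|\le\beta(T^{1/p}+2)+\tfrac12\|F\|_p .
\end{equation}

It remains to compare moments of the scalar function $\varphi=\|F\|$. The real line embeds isometrically in $\mathfrak B$, so \eqref{eq:markovtype} gives $\|\varphi-P_t\varphi\|_p\le\beta t^{1/p}$. The operator $P_t-\E_\mu$ has norm at most $2$ on $L_1(\mu)$ and at most $e^{-2t}$ on $L_2(\mu)$. By interpolation, its norm on $L_p(\mu)$ is at most $2e^{-4t/p'}$. Taking $t=p'$ yields
\[
\|\varphi-\E_\mu\varphi\|_p\le2\beta(p')^{1/p}.
\]
Combining this with \eqref{eq:first}, we obtain
\[
\|F\|_p\le2\beta\big(T^{1/p}+2+2(p')^{1/p}\big).
\]
The theorem follows, because $T\le C_p\log\log(e^e+H(\mu))$.
\end{proof}

\section{An Application to Spin Systems}\label{sec:app}
The matrix bounded differences inequality is known for independent variables and under Dobrushin-type conditions \cite{PMT}. For Glauber dynamics on a general spin system, one may know only a scalar log-Sobolev inequality. Theorem \ref{thm:mgf} needs no information about conditional measures or curvature.

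\begin{corollary}
Let $\Omega\subseteq\{1,\dots,q\}^n$ satisfy Assumption \ref{ass:chain}, for a chain that changes one site at a time and updates each site at rate at most one. Let $F$ be a Hermitian $d\times d$ matrix function, and let $A_1,\dots,A_n$ be Hermitian matrices. Suppose that $(F(x)-F(y))^2\preceq A_i^2$ whenever $x$ and $y$ differ only at site $i$. Then for every $t>0$,
\[
\Pr\nolimits_\mu\big(\lambda_{\max}(F-\E_\mu F)\ge t\big)\le d\exp\Big(-\frac{\alpha t^2}{8\,\Lambda(n\log q)^2\,\big\|\sum_iA_i^2\big\|}\Big).
\]
\end{corollary}

\begin{proof}
We have $\Gamma(F)\preceq\frac12\sum_iA_i^2$ and $\log N\le n\log q$. Apply Theorem \ref{thm:mgf}.
\end{proof}

For example, let $F(x)$ be a Hamiltonian on $m$ qubits that depends nonlinearly on $n$ correlated binary parameters, with $n$ polynomial in $m$. Suppose that $1/\alpha$ and $\|\sum_iA_i^2\|$ are bounded. The Poincar\'e inequality bounds $\E\|F-\E F\|$ by $O(m)$, and the complete inequality of \cite{GJLL} gives $O(\sqrt{m\log m})$. We obtain $O(\sqrt{m\log\log m})$. The order $\sqrt m$ occurs already for independent parameters.

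\section{Discussion}
Our argument loses a factor in one place. The errors from the $J$ rounds of Proposition \ref{prop:descent} are added, which forces $s$ to be a power of $J$ and $T$ to be of order $\log J$. A bound on the total error that is independent of $J$ and tends to zero as $s\to\infty$ would remove the loss. We do not know whether such a bound holds.

Two other restrictions remain. We have treated only finite state spaces, although Theorem \ref{thm:norm} contains a bound that is uniform in their size. We have also used the full log-Sobolev inequality in Lemma \ref{lem:relax}, and it would be interesting to replace it by the modified one.

\appendix
\section{Proofs for Section \ref{sec:start} (Starting point)}
\begin{proof}[Proof of \eqref{eq:logmean}]
Let $(a_i,u_i)$ and $(b_j,v_j)$ be orthonormal systems of eigenpairs for $r$ and $\tilde r$. Then
\[
\tr B(r-\tilde r)=\sum_{i,j}(a_i-b_j)\langle u_i,v_j\rangle\langle v_j,Bu_i\rangle .
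\]
The logarithmic mean is at most the arithmetic mean, so
\[
(a_i-b_j)^2\le\tfrac12(a_i+b_j)\cdot(a_i-b_j)(\log a_i-\log b_j).
\]
Apply Cauchy--Schwarz, together with the identities
\begin{align*}
\sum_{i,j}(a_i+b_j)|\langle v_j,Bu_i\rangle|^2&=\tr B^2(r+\tilde r),\\
\sum_{i,j}(a_i-b_j)(\log a_i-\log b_j)|\langle u_i,v_j\rangle|^2&=\tr(r-\tilde r)(\log r-\log\tilde r).\qedhere
\end{align*}
\end{proof}

\section{Proofs for Section \ref{sec:final} (Final bounds)}
\begin{proof}[Proof of the tail bound in Theorem \ref{thm:norm}]
Let $\varphi=\lambda_{\max}(\tilde F)$, and let $u$ be a top unit eigenvector of $\tilde F(x)$. Then $\varphi(x)-\varphi(y)\le\langle u,(\tilde F(x)-\tilde F(y))u\rangle$. Hence
\[
\sum_yQ(x,y)\big(\varphi(x)-\varphi(y)\big)_+^2\le2\langle u,\Gamma(\tilde F)(x)u\rangle\le2\sigma^2 .
\]
For $\theta>0$, the log-Sobolev inequality and reversibility give
\[
\Ent_\mu(e^{\theta\varphi})\le\sum_{x,y}\mu(x)Q(x,y)\big(e^{\theta\varphi(x)/2}-e^{\theta\varphi(y)/2}\big)_+^2\le\frac{\theta^2\sigma^2}2\,\E_\mu e^{\theta\varphi}.
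\]
Thus the derivative of $\theta^{-1}\log\E_\mu e^{\theta\varphi}$ is at most $\sigma^2/2$. Integrating from $0$ gives $\log\E_\mu e^{\theta(\varphi-\E_\mu\varphi)}\le\theta^2\sigma^2/2$, and Markov's inequality finishes the proof.
\end{proof}

\end{document}
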